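\documentclass[envcountsame]{llncs}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\tw}{tw}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\bull}{\mathrm{bull}}
\newcommand{\gem}{\mathrm{gem}}
\newcommand{\paw}{\mathrm{paw}}
\newcommand{\dia}{\mathrm{diamond}}
\newcommand{\cochair}{\overline{S_{1,1,2}}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} {\em #2}\\}

\title{A Short Proof of the Clique-Width Dichotomy\\ for $H$-free Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph that does not contain~$H$ as an induced subgraph is called $H$-free.
Brandst\"adt, Dabrowski, Huang and Paulusma decided, for every graph~$H$ other
than two six-vertex graphs~$F_1$ and~$F_2$, whether $H$-free chordal graphs have
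bounded clique-width. We give a short proof of their theorem. The bounded cases
reduce to one another, and rest on a single lemma that selects a simplicial vertex
with a connected non-neighbourhood. The unbounded cases follow from unit interval
graphs and four explicit constructions. No classification of split graphs or
bipartite graphs is needed. One of the constructions also shows that $F_1$-free and
$F_2$-free chordal graphs have unbounded clique-width, so the dichotomy holds
without exceptions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many hard graph problems can be solved efficiently on classes of bounded
clique-width~\cite{CMR00}, and much work has gone into finding out which hereditary
classes have this property; see the survey of Dabrowski, Johnson and
Paulusma~\cite{DJP19}. Chordal graphs do not have it, and neither do two of their
best-known subclasses, split graphs~\cite{MR99} and unit interval
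graphs~\cite{GR00}. This paper is about what happens when one further induced
subgraph is forbidden. We fix some notation before describing what is known.

\subsection{Notation}

We write $G+H$ for a disjoint union, $rG$ for $r$ disjoint copies of~$G$,
and~$\overline{G}$ for the complement of~$G$. If~$H$ is isomorphic to an induced
subgraph of~$G$ we write $H\ssi G$; otherwise~$G$ is {\em $H$-free}. As usual,
$P_r$, $C_r$ and~$K_r$ are the $r$-vertex path, cycle and complete graph. A graph is
{\em chordal} if all its induced cycles are triangles, and it is a {\em split graph}
if its vertices can be divided into a clique and an independent set.

The {\em claw} is~$K_{1,3}$, the {\em paw} is $\overline{P_1+P_3}$ and the
{\em diamond} is $\overline{2P_1+P_2}$. The {\em co-gem} is $P_1+P_4$, and its
complement, the {\em gem}, is a~$P_4$ together with a vertex adjacent to all of it.
The graph $\overline{K_{1,3}+2P_1}$ is a~$K_5$ together with a vertex that has
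exactly two neighbours in it. The {\em net} is a triangle with a pendant vertex at
each corner, and the {\em sun} is its complement.

Four more graphs consist of a clique~$K$ and two non-adjacent vertices whose
neighbourhoods in~$K$ are disjoint:
\begin{center}
\setlength{\tabcolsep}{1em}
\begin{tabular}{l|cccc}
 & bull & co-chair $\cochair$ & $F_1$ & $F_2$\\ \hline
size of $K$ & 3 & 3 & 4 & 4\\
sizes of the neighbourhoods & $1,1$ & $1,2$ & $1,1$ & $1,2$
\end{tabular}
\end{center}
Equivalently, the co-chair is a diamond with a pendant vertex attached to one of its
two vertices of degree~2.

\subsection{Research Goal and Motivation}

The clique-width of $H$-free chordal graphs was first shown to be bounded when~$H$
is complete~\cite{CR05}, the gem or the co-gem~\cite{BLM05,GR00}, or the
bull~\cite{Le03}. It was shown to be unbounded when~$H$ is the claw~\cite{GR00}
or~$4P_1$~\cite{BELL06}. Brandst\"adt, Dabrowski, Huang and Paulusma~\cite{BDHP17}
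found four more bounded cases and obtained a classification for all
$H\notin\{F_1,F_2\}$. The two remaining cases appear as Open Problem~4.9
in~\cite{DJP19}, and we know of no earlier solution.

The proof in~\cite{BDHP17} gives a separate structural analysis for each of the four
new cases. Besides the results just listed, it draws on lists of minimal prime
extensions, on a characterization of spiders, on the classification for $H$-free
bipartite graphs~\cite{DP16a} and on a companion paper about $H$-free split
graphs~\cite{BDHP16}. Our goal is a proof that is short even when the earlier
bounded cases are included, and that needs none of these tools.

\subsection{Our Results}

We prove the main theorem of~\cite{BDHP17} without the hypothesis
$H\notin\{F_1,F_2\}$.

\begin{theorem}\label{thm:main}
For every graph~$H$, the clique-width of $H$-free chordal graphs is bounded if and
only if~$H$ is complete or is an induced subgraph of one of
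$$\gem,\quad P_1+P_4,\quad \bull,\quad P_1+\paw,\quad \overline{K_{1,3}+2P_1},\quad
P_1+\dia,\quad \cochair.$$
In particular, it is unbounded for $H=F_1$ and for $H=F_2$.
\end{theorem}

Section~\ref{sec:prelim} contains three elementary lemmas. In
Section~\ref{sec:bounded} we deal with the bounded cases. We give direct proofs for
the gem and the co-gem, and then pass through the following reductions, in each of
which the graph may be assumed to be prime or 2-connected.
\begin{itemize}
\item A bull-free chordal graph is a tree or is co-gem-free.
\item A $(P_1+\paw)$-free or $(P_1+\dia)$-free chordal graph is co-gem-free, or a few
vertex deletions and complementations break it into gem-free pieces.
\item A $\overline{K_{1,3}+2P_1}$-free chordal graph has no large clique or is
$(P_1+\paw)$-free.
\item A co-chair-free chordal graph is $(P_1+\dia)$-free.
\end{itemize}
The second reduction is short because, once a co-gem is present, we can choose a
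simplicial vertex whose non-neighbourhood is connected and contains an
induced~$P_4$. In Section~\ref{sec:unbounded} we give the constructions of unbounded
clique-width, and in Section~\ref{sec:classification} we deduce the theorem.

Apart from textbook facts, we rely on just three published results: two inequalities
for rank-width (Facts~1 and~4 below) and the unbounded clique-width of unit interval
graphs. Working outwards from a simplicial vertex, and simplifying by deletions and
complementations, are ideas taken from~\cite{BDHP17}. More specific debts are noted
where they arise.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We identify a set of vertices with the subgraph that
it induces. The open and closed neighbourhoods of a vertex~$v$ are~$N(v)$
and~$N[v]$. A vertex outside a set~$X$ is {\em complete} to~$X$ if it is adjacent to
all of~$X$, {\em anti-complete} to~$X$ if it has no neighbour in~$X$, and
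{\em mixed} on~$X$ otherwise. We use the first two terms for pairs of disjoint sets
as well. A vertex is {\em universal} if it is adjacent to all other vertices, and
{\em simplicial} if its neighbourhood is a clique.

A {\em module} is a set on which no vertex is mixed, and two vertices that form a
module are {\em twins}. A graph is {\em prime} if its only module with two or more
vertices, if any, is the whole vertex set. A prime graph with at least three
vertices is connected and has no universal vertex.

\subsection{Clique-width and Rank-width}

We handle the clique-width $\cw(G)$ entirely through the rank-width of Oum and
Seymour~\cite{OS06}. The {\em rank} of a partition $(X,Y)$ of~$V(G)$ is the rank
over $\mathrm{GF}(2)$ of the $X\times Y$ submatrix of the adjacency matrix. A
{\em rank-decomposition} of~$G$ is a tree whose leaves are the vertices of~$G$ and
whose other nodes have degree~3. Each edge of the tree defines a partition
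of~$V(G)$, and the {\em width} of the decomposition is the largest rank of these
partitions. The {\em rank-width} $\rw(G)$ is the least possible width (and is~$0$
if~$G$ has at most one vertex).

A {\em subgraph complementation} exchanges edges and non-edges inside a set of
vertices. A {\em bipartite complementation} does so between two disjoint sets.
Facts~2 and~3 below are immediate from the definitions.

\begin{enumerate}[\bf F{a}ct 1.]
\item For every graph, $\rw(G)\leq\cw(G)\leq 2^{\rw(G)+1}-1$~\cite{OS06}.
\item We have $\rw(G-v)\leq\rw(G)\leq\rw(G-v)+1$, and the rank-width of a graph is
the largest rank-width of its components.
\item A subgraph complementation changes the rank-width by at most~$1$, and a
bipartite complementation changes it by at most~$2$.
\item For every graph, $\rw(G)\leq\tw(G)+1$, where $\tw$ is the
treewidth~\cite{Oum08}. The treewidth of a chordal graph is its clique number
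minus~$1$, so $K_r$-free chordal graphs have rank-width at most $r-1$.
\end{enumerate}

A {\em split} of~$G$ is a partition $(X,Y)$ of rank at most~$1$ with
$|X|,|Y|\geq 2$. (This notion is unrelated to split graphs.) The next lemma is
standard, see~\cite{HOSG08}; we include the proof.

\begin{lemma}\label{lem:reduce}
Every graph of rank-width $k\geq 2$ has an induced subgraph of rank-width~$k$ that
is $2$-connected and has no split and no twins. It also has a prime induced subgraph
of rank-width at least $k-1$.
\end{lemma}

\begin{proof}
Let~$G$ be a minimal induced subgraph of rank-width~$k$. It has $n\geq 4$ vertices.
Suppose that $(X,Y)$ is a split. Pick $x\in X$ and $y\in Y$, adjacent if possible.
Take rank-decompositions of $X\cup\{y\}$ and $Y\cup\{x\}$ of width less than~$k$,
remove the leaves~$y$ and~$x$, and join their former neighbours. Every non-zero
column of the $X\times Y$ matrix equals column~$y$, and every non-zero row equals
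row~$x$. So we obtain a rank-decomposition of~$G$ of width less than~$k$, a
contradiction.

Thus~$G$ has no split. If some $G-v$ were disconnected, a suitable union of its
components would be one side of a split, so~$G$ is 2-connected. Likewise~$G$ has no
module of size between~$2$ and $n-2$, and in particular no twins. If~$G$ is not
prime, then some $V(G)\setminus\{v\}$ is a module. Every module of $G-v$ is then a
module of~$G$, so $G-v$ is prime.\qed
\end{proof}

Hence, on a class closed under induced subgraphs, a bound of $k\geq 1$ on the
rank-width of the prime members gives a bound of $k+1$ for all members.

\subsection{Chordal Graphs}

Every non-empty chordal graph has a simplicial vertex, and a graph is chordal if and
only if it can be dismantled by repeatedly deleting simplicial vertices. Every
connected $P_4$-free chordal graph has a universal vertex. These facts can be found
in~\cite{BLS99}; the last is due to Wolk~\cite{Wo65}. We also use two direct
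consequences of the definition of a chordal graph.
\begin{enumerate}[(C1)]
\item A vertex that lies outside an induced path and is adjacent to both of its ends
is complete to the path. Consequently, the neighbours of a vertex~$v$ in a connected
set not containing~$v$ form a connected (or empty) set, and the common neighbours of
two non-adjacent vertices form a clique.
\item If~$A$ and~$B$ are disjoint cliques, then the sets $N(a)\cap B$ with $a\in A$
are linearly ordered by inclusion.
\end{enumerate}

\begin{lemma}\label{lem:triangle}
Let~$G$ be a $2$-connected chordal graph, and let $X\subsetneq V(G)$ contain an
edge. Then some vertex outside~$X$ is adjacent to both ends of an edge of~$X$.
\end{lemma}

\begin{proof}
By 2-connectivity, some cycle contains both an edge of~$X$ and a vertex outside~$X$.
Take a shortest one. A chord would divide it into two shorter cycles, one of which
has the same property. Indeed, if the chord lies in~$X$, take the cycle with a vertex
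outside~$X$, and otherwise take the cycle with an edge of~$X$. So our cycle is a
triangle.\qed
\end{proof}

Whenever a simplicial vertex~$z$ of~$G$ has been chosen, we write
$$S=N(z),\qquad D=V(G)\setminus N[z],$$
and for $s\in S$ we write
$$N_s=D\cap N(s),\qquad W_s=D\setminus N(s).$$
Let~$G^*$ be the graph on $S\cup D$ that agrees with~$G$ on~$D$, in which~$S$ is
independent, and in which each $s\in S$ has neighbourhood~$W_s$. Complementing first
$S\cup D$ and then~$D$ turns~$G^*$ into $G-z$. So Facts~2 and~3 give
\begin{equation}\label{eq:star}
\rw(G)\leq\rw(G^*)+3.
\end{equation}
Deleting a vertex of $S\cup D$ from~$G$ deletes it from~$G^*$. After such a deletion
we keep the same names for what remains of the sets above. Adjacency always refers
to~$G$ unless we mention~$G^*$.

The following lemma is our main tool. Its proof uses a familiar way of finding
simplicial vertices, namely growing a connected set for as long as it does not
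dominate the graph; compare~\cite{BB98}.

\begin{lemma}\label{lem:frame}
Let~$G$ be a connected chordal graph that is prime or has no split. Let~$F$ be a
non-empty connected set to which some vertex is anti-complete. Then~$G$ has a
simplicial vertex~$z$ such that
\begin{enumerate}[(i)]
\item $D$ is connected and contains~$F$;
\item some vertex $d\in D$ is complete to~$S$;
\item the sets $N_s$, $s\in S$, are connected and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\supseteq F$ be a maximal connected set to which some vertex is anti-complete.
Let~$R$ be the set of all such vertices, and let~$S$ consist of the vertices in
neither~$D$ nor~$R$. Each $s\in S$ is complete to~$R$, since otherwise we could
add~$s$ to~$D$. So~$R$ is a module. As~$D$ and~$S$ are non-empty, $R$ is a single
vertex~$z$. Two non-adjacent vertices of~$S$ would be the ends of an induced path
with interior in~$D$, and~$z$ would violate~(C1). So~$S$ is a clique, which
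proves~(i).

Choose $d\in D$ with as many neighbours in~$S$ as possible. Suppose that~$d$ is not
adjacent to some $s\in S$, and let $d\cdots xs$ be an induced path in $D\cup\{s\}$.
By~(C1), every neighbour of~$d$ in~$S$ is adjacent to~$x$. So~$x$ has more neighbours
in~$S$ than~$d$ has, a contradiction. This proves~(ii). Finally, each~$N_s$ is
connected by~(C1), and if $N_s=N_t$ with $s\neq t$ then~$s$ and~$t$ are twins, which
our hypothesis excludes.\qed
\end{proof}

\section{Classes of Bounded Clique-width}\label{sec:bounded}

Complete graphs~$H$ are covered by Fact~4. We take the other seven cases in turn.
Note that if~$G$ is $(P_1+F)$-free, then~$D$ is $F$-free for every choice of~$z$.

\subsection{The Case $H=\gem$}

Gem-free chordal graphs are distance-hereditary, so this case is well
known~\cite{BLM05,GR00}.

\begin{theorem}\label{thm:gem}
Gem-free chordal graphs have rank-width at most~$1$. In particular, so do forests and
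diamond-free chordal graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduce}, if there is a counterexample then there is a 2-connected
one with no split and no twins. It is not complete, so Lemma~\ref{lem:frame} applies
with~$F$ a non-universal vertex. As~$S$ separates~$z$ from~$D$, it contains two
vertices~$s$ and~$t$, which we name so that $N_t\not\subseteq N_s$. The set~$N_t$ is
connected and contains $d\in N_s$, so it has an edge~$xy$ with $x\in N_s$ and
$y\notin N_s$. Now~$t$ is complete to the induced path $zsxy$, giving a gem.\qed
\end{proof}

\subsection{The Case $H=P_1+P_4$}

Boundedness in this case is due to Brandst\"adt, Le and Mosca~\cite{BLM05}. A family
of sets is {\em laminar} if any two members are disjoint or comparable by inclusion.

\begin{theorem}\label{thm:cogem}
Co-gem-free chordal graphs have rank-width at most~$7$.
\end{theorem}

\begin{proof}
Let~$z$ be any simplicial vertex of such a graph~$G$. By~(\ref{eq:star}), it is
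enough to show that $\rw(G^*)\leq 4$. By Lemma~\ref{lem:reduce}, after deleting
vertices we may assume that~$G^*$ is connected and has no split. Let~$U$ be the set
of universal vertices of~$D$, and let $I=D\setminus U$. Since~$D$ is $P_4$-free
and~$I$ has no universal vertex, $I$ is empty or disconnected.

\step{Claim 1.}{The set $I$ is independent.}
Suppose that a component~$C$ of~$I$ has at least two vertices. Let~$T$ be the set of
vertices of~$S$ that are mixed on~$C$, and let $s\in T$. Then~$C$ has an edge~$xx'$
for which $zsxx'$ is an induced path. As~$G$ is co-gem-free, $s$ is adjacent to every
$y\in I\setminus C$. Applying~(C1) to the paths $xuy$ with $u\in U$ shows that~$s$ is
also complete to~$U$. Hence $W_s\subseteq C$.

So in~$G^*$ the vertices of~$T$ have no neighbours outside $C\cup T$, while the
vertices of~$C$ all have the same neighbours outside $C\cup T$. A vertex
$y\in I\setminus C$ has no $G^*$-neighbour in $C\cup T$, so by connectivity it is not
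the only vertex of~$G^*$ outside this set. Thus $C\cup T$ is one side of a split, a
contradiction.

\step{Claim 2.}{After deleting at most one vertex, the sets~$W_s$ form a laminar
family.}
Let~$S_1$ be the set of vertices of~$S$ with a non-neighbour in~$U$. If~$S_1$ is
non-empty, then by~(C2) some $u\in U$ is anti-complete to~$S_1$. If two vertices
of~$I$ had neighbours in~$S_1$, they would be the ends of an induced path with
interior in~$S_1$, and~$u$ would violate~(C1). So after deleting at most one vertex
of~$I$, we have $W_s\supseteq I$ for all $s\in S_1$. These sets~$W_s$ are pairwise
comparable by~(C2), and all the other sets~$W_s$ lie in~$I$.

It remains to consider $s,t\in S\setminus S_1$. If there were vertices
$x\in W_s\setminus W_t$, $x'\in W_t\setminus W_s$ and $y\in W_s\cap W_t$, then~$y$
and the path $xtsx'$ would form a co-gem. This proves the claim.

\medskip
\noindent
Now complement~$D$ and then~$I$ in~$G^*$. This removes all edges inside~$D$ and
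leaves the bipartite incidence graph of a laminar family. We claim that such a graph
has rank-width at most~$1$. Otherwise, by Lemma~\ref{lem:reduce}, there is one that
is 2-connected and has no twins. But then a minimal set~$W_s$ has at least two
elements, and by laminarity any two of them are twins. Hence
$\rw(G^*)\leq 1+2+1=4$ by Facts~2 and~3.\qed
\end{proof}

\subsection{The Case $H=\bull$}

Boundedness is due to Le~\cite{Le03}. The structure that we find also follows from a
theorem of Olariu~\cite{Ol91}, which is how it is obtained in~\cite{BDHP17}.

\begin{theorem}\label{thm:bull}
Every prime bull-free chordal graph on at least three vertices is a tree or is
co-gem-free. Hence bull-free chordal graphs have rank-width at most~$8$.
\end{theorem}

\begin{proof}
Let~$G$ be such a prime graph. We start with an observation.

\step{Claim 1.}{If~$zs$ is an edge and~$Y$ is a connected set disjoint from~$N[z]$,
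then $N(s)\cap Y$ is a module of~$Y$.}
The set $N(s)\cap Y$ is connected by~(C1). So a vertex $y\in Y$ that is mixed on it
is adjacent to exactly one end of some edge~$xx'$ in it. Then $s,x,x',y,z$ induce a
bull.

\medskip
\noindent
Suppose that~$G$ has a cut-vertex~$s$, and let~$Y$ be any component of $G-s$. Apply
Claim~1 with~$z$ in another component. It shows that $N(s)\cap Y$ is a module of~$G$,
and hence a single vertex. So every edge at every cut-vertex is a bridge, and~$G$ is
a tree.

Now let~$G$ be 2-connected, and apply Lemma~\ref{lem:frame} with~$F$ a single vertex.
For each $s\in S$, the set~$N_s$ is a module of~$D$ by Claim~1, and $N_s\neq D$
because~$s$ is not universal. As~$D$ is connected, some vertex of~$W_s$ is complete
to~$N_s$, so~$N_s$ is a clique by~(C1). It follows that every vertex of
$A=\bigcup_{s\in S}N_s$ has the same closed neighbourhood in~$D$ as~$d$.

Since $|S|\geq 2$, there are vertices $s\in S$ and $x\in A\setminus N_s$. If~$D$ had
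an induced path $dyy'$, then $y,y'\notin A$, and $d,x,y,y',s$ would induce a bull.
So~$d$, and with it every vertex of~$A$, is universal in~$D$. Then $D\setminus A$ is
a module of~$G$, so it has at most one vertex. Thus~$G$ is covered by the two
cliques~$D$ and~$N[z]$, and is co-gem-free. The bound follows from
Theorems~\ref{thm:gem} and~\ref{thm:cogem} and Lemma~\ref{lem:reduce}.\qed
\end{proof}

\subsection{The Case $H=P_1+\paw$}

\begin{theorem}\label{thm:paw}
The rank-width of a $(P_1+\paw)$-free chordal graph is at most~$8$.
\end{theorem}

\begin{proof}
We show that $\rw(G)\leq 7$ when such a graph~$G$ is prime. By
Theorem~\ref{thm:cogem} we may assume that~$G$ contains a co-gem. Apply
Lemma~\ref{lem:frame} with~$F$ an induced path $p_1p_2p_3p_4$ taken from this co-gem.

First, $D$ is a tree; this is a special case of Olariu's theorem on paw-free
graphs~\cite{Ol88}. Indeed, as~$D$ is paw-free, any vertex of~$D$ with a neighbour in
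a triangle of~$D$ has two neighbours in it. So if~$D$ has a triangle, then by
connectivity each of its edges lies in one. Let $xp_1p_2$ be a triangle in~$D$.
Then~$p_3$ is adjacent to~$x$, and therefore so is~$p_4$. But now~$p_4$ has just one
neighbour in $xp_1p_2$, a contradiction.

Let $s\in S$ with $N_s\neq\{d\}$. Then~$N_s$ is a subtree with at least one edge, and
$W_s\neq\emptyset$ because~$s$ is not universal. Each edge of~$N_s$ forms a paw
with~$s$ and~$z$, so each $y\in W_s$ is adjacent to one of its ends. Since~$D$ is a
tree, $y$ has exactly one neighbour in~$N_s$, and this neighbour lies on every edge
of~$N_s$. If $|N_s|\geq 3$, then~$N_s$ is a star whose centre is universal in~$D$,
which is impossible in a tree containing a~$P_4$. So~$N_s$ is an edge that
dominates~$D$. All other vertices of~$D$ are then leaves, so $N_s=\{p_2,p_3\}$.

The sets~$N_s$ are distinct, so $|S|\leq 2$. As $G-S$ is a forest,
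$\rw(G)\leq 3$.\qed
\end{proof}

\subsection{The Case $H=\overline{K_{1,3}+2P_1}$}

As in~\cite{BDHP17}, we first show that every vertex is almost complete to a large
clique. At that point the previous case applies.

\begin{theorem}\label{thm:ear}
The rank-width of a $\overline{K_{1,3}+2P_1}$-free chordal graph is at most~$9$.
\end{theorem}

\begin{proof}
Let~$G$ be such a graph. By Lemma~\ref{lem:reduce} and Fact~4, we may assume that~$G$
is 2-connected and has a clique~$K$ on ten vertices. Let~$X$ be the set of vertices
with at least eight neighbours in~$K$, so $K\subseteq X$. A vertex outside~$X$ has at
least three non-neighbours in~$K$, and hence at most one neighbour there.

If $X\neq V(G)$, then Lemma~\ref{lem:triangle} gives a triangle $abc$ with
$a,b\in X$ and $c\notin X$. At least five vertices of~$K$ are adjacent to~$a$ and~$b$
but not to~$c$. Three of them, together with $a,b,c$, induce
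$\overline{K_{1,3}+2P_1}$. Hence $X=V(G)$.

Any four vertices therefore have two common neighbours in~$K$. Adding these to an
induced $P_1+K_3$ would give $\overline{K_{1,3}+2P_1}$. So~$G$ is $(P_1+K_3)$-free,
and Theorem~\ref{thm:paw} applies.\qed
\end{proof}

\subsection{The Case $H=P_1+\dia$}

Observation~(\ref{eq:one}) below, and the removal of one exceptional vertex, have
counterparts in~\cite{BDHP17}. Our choice of~$z$ makes the other cases considered
there unnecessary.

\begin{theorem}\label{thm:diamond}
The rank-width of a $(P_1+\dia)$-free chordal graph is at most~$12$.
\end{theorem}

\begin{proof}
We show that $\rw(G)\leq 11$ when such a graph~$G$ is prime. Again we may assume
that~$G$ contains a co-gem, and we apply Lemma~\ref{lem:frame} with~$F$ an
induced~$P_4$. By~(\ref{eq:star}), it is enough to show that $\rw(G^*)\leq 8$. The
graph~$D$ is diamond-free, so $\rw(D)\leq 1$. Moreover,
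\begin{equation}\label{eq:one}
|(N(x)\setminus N(y))\cap S|\leq 1\quad\text{for all non-adjacent }x,y\in D,
\end{equation}
since two vertices of this set would form a diamond with~$x$ and~$z$, and~$y$ would
be anti-complete to it.

As~$D$ is diamond-free and contains a~$P_4$, it has no universal vertex. Let $w\in D$
be a non-neighbour of~$d$. By~(\ref{eq:one}), $w$ has at most one non-neighbour
in~$S$. Also~$d$ and~$w$ have at most one common neighbour in~$D$, as two would give
a diamond or a~$C_4$. Delete these at most two vertices. Now~$d$ and~$w$ are both
complete to~$S$, and every other vertex of~$D$ is non-adjacent to one of them.
By~(\ref{eq:one}) the sets~$W_s$ are pairwise disjoint, and then by~(C2) they are
pairwise anti-complete. It remains to show that now $\rw(G^*)\leq 6$.

If at most five of the sets~$W_s$ are non-empty, delete the corresponding
vertices~$s$. What is left of~$G^*$ is~$D$ together with isolated vertices, and we
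are done. So assume that at least six are non-empty.

Call a vertex of~$D$ a {\em hub} if it is complete to all but at most two of the
non-empty sets~$W_s$. A hub lies in no set~$W_s$. Two hubs would have two
non-adjacent common neighbours in~$D$, giving a diamond or a~$C_4$. So after one more
deletion we may assume that there is no hub.

We claim that no component of~$D$ meets two of the sets~$W_s$. Otherwise, let
$P=p_1p_2\cdots p_k$ be a shortest path in~$D$ joining two different sets, say~$W_s$
and~$W_{s'}$. Then~$P$ is induced, $k\geq 3$, and the inner vertices of~$P$ lie in
none of the sets. Take any $t\in S\setminus\{s,s'\}$ and any $y\in W_t$. The vertices
$t,p_1,p_2,p_3$ induce a diamond, and~$y$ is adjacent to neither~$t$ nor~$p_1$.
So~$y$ is adjacent to~$p_2$ or~$p_3$. If $k\geq 4$, this gives a shorter path, namely
$p_1p_2y$ or $yp_3\cdots p_k$. If $k=3$, then every such~$y$ is adjacent to~$p_2$,
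so~$p_2$ is a hub. Both are contradictions.

Consequently, each component of~$G^*$ contains at most one vertex of~$S$, and so has
rank-width at most~$2$. Restoring the hub adds at most~$1$.\qed
\end{proof}

\subsection{The Case $H=\cochair$}

\begin{theorem}\label{thm:cochair}
Every prime co-chair-free chordal graph is $(P_1+\dia)$-free. Hence co-chair-free
chordal graphs have rank-width at most~$13$.
\end{theorem}

\begin{proof}
Suppose that such a prime graph~$G$ contains $P_1+\dia$, and apply
Lemma~\ref{lem:frame} with~$F$ the diamond. Let~$B$ be a maximal 2-connected subset
of~$D$ containing~$F$. Let~$M$ be the set of vertices of~$B$ that are not universal
in~$B$. Then $|M|\geq 2$ and $z\notin M$, so some vertex~$v$ is mixed on~$M$. Since
$B\setminus M$ is complete to~$M$, we have $v\notin B$.

Suppose first that~$v$ has only one neighbour~$b$ in~$B$, so $b\in M$. Apply
Lemma~\ref{lem:triangle} to~$B$ and $N[b]\cap B$. It gives a triangle $pqc$ in~$B$
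in which~$p$ and~$q$ are neighbours of~$b$, and~$c$ is a non-neighbour of~$b$. Then
$b,p,q,c$ induce a diamond, and adding~$v$ gives a co-chair.

So~$v$ has at least two neighbours in~$B$, and $v\in S$ by the maximality of~$B$.
By~(C1), $N(v)\cap B$ contains an edge. Apply Lemma~\ref{lem:triangle} to~$B$ and
$N(v)\cap B$, obtaining a triangle $pqc$ in~$B$ in which~$v$ is adjacent to~$p$
and~$q$ only. Then $v,p,q,c$ induce a diamond, and adding~$z$ gives a co-chair. This
contradiction proves the first statement. The second follows from
Theorem~\ref{thm:diamond} and Lemma~\ref{lem:reduce}.\qed
\end{proof}

\section{Classes of Unbounded Clique-width}\label{sec:unbounded}

Each of our constructions contains an array of distinct vertices $v_{i,j}$, where
$1\leq i,j\leq n$ and $n\geq 2$. We say that its rows are {\em marked} if there are
further vertices $r_1,\ldots,r_n$ such that~$r_i$ is complete to row~$i$ and
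anti-complete to all later rows. Marked columns are defined in the same way, using
vertices $c_1,\ldots,c_n$. The next lemma is a version of the usual row-and-column
argument; compare~\cite{DP16b,GR00}.

\begin{lemma}\label{lem:array}
Suppose that~$G$ contains an array whose columns are marked, and whose rows are
either marked, or connected and pairwise anti-complete. Then $\rw(G)\geq n/6$.
\end{lemma}

\begin{proof}
Every rank-decomposition has an edge whose partition $(X,Y)$ puts at least a third of
the array on each side. (Otherwise, direct each edge towards the side with more than
two thirds, and consider a sink.) Call a row or column {\em divided} if it meets
both~$X$ and~$Y$. If one row lies in~$X$ and another lies in~$Y$, then all columns
are divided. If not, then one side contains no whole row, so it meets at least~$n/3$
rows, all of them divided.

Suppose that at least~$n/3$ columns are divided. For at least~$n/6$ of them the
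vertex~$c_j$ lies on the same side, say~$X$. Pick a vertex of~$Y$ from each of these
columns. The adjacency matrix between the vertices~$c_j$ and the picked vertices is
triangular with ones on the diagonal, so $(X,Y)$ has rank at least~$n/6$. Marked rows
are treated in the same way. If instead the rows are connected and pairwise
anti-complete, pick an edge between~$X$ and~$Y$ in each divided row. These edges give
an identity submatrix of order at least~$n/3$.\qed
\end{proof}

Parts (a)--(d) of the following lemma are known~\cite{BDHP16,BELL06,GR00,MR99}, and
the examples for (a)--(c) are variants of those in~\cite{BELL06,MR99}. Part~(e) is
the one that settles~$F_1$ and~$F_2$.

\begin{lemma}\label{lem:unbounded}
For each of the following properties, the chordal graphs with that property have
unbounded rank-width:
\begin{enumerate}[(a)]
\item being a $\overline{3P_1+P_2}$-free split graph (the forbidden graph is~$K_5$
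minus an edge);
\item being $(P_1+F)$-free for every $F\in\{K_4,\ P_1+K_3,\ \gem,\ \cochair\}$;
\item being $4P_1$-free;
\item having no induced claw, net or sun;
\item whenever~$K$ is a clique and two vertices outside~$K$ have incomparable
neighbourhoods in~$K$, all but at most three vertices of~$K$ are adjacent to both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Make all the vertices~$r_i$ and~$c_j$ into one clique, and let~$v_{i,j}$ be
adjacent to~$r_i$ and~$c_j$ only. This is a split graph to which
Lemma~\ref{lem:array} applies. Of any two non-adjacent vertices, one has degree~2, so
there is no induced~$K_5$ minus an edge.

\medskip
\noindent
(b) In the previous graph, apply a bipartite complementation between the clique and
the array. We get a split graph of rank-width at least $n/6-2$. The non-neighbours of
a clique vertex are independent. The non-neighbours of~$v_{i,j}$ consist of the edge
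$r_ic_j$ and an independent set dominated by this edge. So an induced subgraph~$F$ of
a non-neighbourhood can be made edgeless by deleting at most two vertices, and each
triangle of~$F$ dominates~$F$. The first condition rules out~$K_4$, the gem and the
co-chair, and the second rules out $P_1+K_3$.

\medskip
\noindent
(c) Take three cliques: the array, $\{r_1,\ldots,r_n\}$ and $\{c_1,\ldots,c_n\}$.
Join~$r_i$ to rows $1,\ldots,i$, and join~$c_j$ to columns $1,\ldots,j$. This graph
is $4P_1$-free, and Lemma~\ref{lem:array} applies. It is chordal, because deleting
$r_1,\ldots,r_n,c_1,\ldots,c_n$ in this order removes a simplicial vertex each time
and leaves a clique.

\medskip
\noindent
(d) Unit interval graphs are chordal and have no induced claw, net or sun
(see~\cite{BLS99}). Golumbic and Rotics~\cite{GR00} proved that their clique-width is
unbounded, so Fact~1 applies.

\medskip
\noindent
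(e) Let each row be an induced path $v_{i,1}v_{i,2}\cdots v_{i,n}$, with no edges
between rows. Add a clique $\{c_1,\ldots,c_n\}$, and join~$c_j$ to columns
$1,\ldots,j$. Lemma~\ref{lem:array} applies to this graph.

Delete the array column by column, starting with the last. When~$v_{i,\ell}$ is
deleted, its closed neighbourhood is the clique
$$Q_{i,\ell}=\{v_{i,\ell},\ v_{i,\ell-1},\ c_\ell,\ c_{\ell+1},\ \ldots,\ c_n\}.$$
(Here and below, vertices whose indices are out of range are omitted.) So the graph
is chordal, and every clique lies in some~$Q_{i,\ell}$.

Order $Q=Q_{i,\ell}$ as displayed. The non-neighbours in~$Q$ of the vertices
outside~$Q$ are as follows:
\begin{itemize}
\item for $c_{\ell-1}$ and $v_{i,\ell-2}$, only $v_{i,\ell}$;
\item for $c_j$ with $j<\ell-1$, the vertices $v_{i,\ell}$ and $v_{i,\ell-1}$;
\item for $v_{i,\ell+1}$, the vertices $v_{i,\ell-1}$ and $c_\ell$;
\item for any other $v_{k,m}$, the vertices $v_{i,\ell}$, $v_{i,\ell-1}$ and all~$c_j$
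with $\ell\leq j<m$.
\end{itemize}
Except in the case of~$v_{i,\ell+1}$, each of these sets is an initial segment
of~$Q$.

Now let~$x$ and~$y$ be vertices outside a clique $K\subseteq Q$ with incomparable
neighbourhoods in~$K$. Each has a non-neighbour in~$K$, so both lie outside~$Q$.
Initial segments are comparable, so one of the two vertices is~$v_{i,\ell+1}$, and
the initial segment of the other ends before~$c_\ell$. Hence both are complete to
$\{c_{\ell+1},\ldots,c_n\}$, which omits at most three vertices of~$Q$.\qed
\end{proof}

\section{The Classification}\label{sec:classification}

We can now prove our main result.

\medskip
\noindent
{\bf Theorem~\ref{thm:main} (restated).}
{\em For every graph~$H$, the clique-width of $H$-free chordal graphs is bounded if
and only if~$H$ is complete or is an induced subgraph of one of
$$\gem,\quad P_1+P_4,\quad \bull,\quad P_1+\paw,\quad \overline{K_{1,3}+2P_1},\quad
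P_1+\dia,\quad \cochair.$$
In particular, it is unbounded for $H=F_1$ and for $H=F_2$.}

\begin{proof}
The listed cases are bounded by Facts~1 and~4 and
Theorems~\ref{thm:gem}--\ref{thm:cochair}.

Conversely, suppose that $H$-free chordal graphs have bounded clique-width. Then each
of the five classes in Lemma~\ref{lem:unbounded} has a member containing~$H$. The
properties (a)--(e) pass to induced subgraphs, so~$H$ has all five. This already
excludes~$F_1$ and~$F_2$, which violate~(e).

By~(a), we can partition~$V(H)$ into a maximal clique~$K$ and an independent set~$I$.
Each vertex of~$I$ has a non-neighbour in~$K$, so by~(a) it has at most two
neighbours. By~(b) it has at most three non-neighbours in~$K$. Thus~$H$ is complete
if $I=\emptyset$, and $H\ssi\overline{K_{1,3}+2P_1}$ if $|I|=1$. By~(c) we may assume
that $|I|\in\{2,3\}$.

\step{Case 1:}{Two vertices $x,y\in I$ have a common neighbour~$c$.}
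As~$H$ is claw-free, every vertex of~$K$ is adjacent to~$x$ or~$y$. Both~$x$ and~$y$
have a non-neighbour in~$K$ and have degree at most~2. So $K=\{a,b,c\}$ with
$N(x)=\{a,c\}$ and $N(y)=\{b,c\}$, and $K\cup\{x,y\}$ induces a gem.

Suppose that~$I$ has a third vertex~$w$. It is not adjacent to~$c$, as~$H$ is
claw-free, and it is not isolated, by~(b). So we may assume that~$w$ is adjacent
to~$a$. Then~$w$ is also adjacent to~$b$, since otherwise $a,b,w,x$ induce a claw.
Now~$H$ is the sun, contrary to~(d). Hence~$H$ is the gem.

\step{Case 2:}{The vertices of~$I$ have disjoint neighbourhoods and $|I|=3$.}
By~(c), these neighbourhoods cover~$K$. As~$H$ is net-free, one of them is empty.
Neither of the other two is all of~$K$, so both are non-empty. If one of them had two
vertices, $H$ would contain $P_1+\cochair$, contrary to~(b). Hence $H=P_1+P_4$.

\step{Case 3:}{The vertices of~$I$ have disjoint neighbourhoods and $|I|=2$.}
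If both neighbourhoods are non-empty, then $|K|\leq 3$ by~(e), and~$H$ is~$P_4$, the
bull or the co-chair. Otherwise some $y\in I$ is isolated, so again $|K|\leq 3$. If
$|K|=3$, then by~(b) the graph $H-y$ is the paw or the diamond. If $|K|\leq 2$, then
$H-y$ is $2P_1$, $P_1+P_2$ or~$P_3$, each of which is an induced subgraph of the paw.
So $H\ssi P_1+\paw$ or $H=P_1+\dia$.\qed
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

Our proof shows that when~$H$ is not complete, the rank-width of $H$-free chordal
graphs is either unbounded or at most~$13$. We have not tried to optimize this
constant. In particular, we do not recover the sharper clique-width bounds known in
individual cases, such as~$3$ for the bull and~$4$ for the co-chair~\cite{BDHP17},
or~$8$ for the co-gem~\cite{BLM05}. We end with two questions.

\medskip
\noindent
{\em 1. What are the best bounds when~$H$ is $P_1+\paw$, $P_1+\dia$ or
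$\overline{K_{1,3}+2P_1}$?}

\medskip
\noindent
The proofs in Section~\ref{sec:bounded} describe the relevant graphs quite precisely,
and building decompositions directly from these descriptions may give smaller values.

\medskip
\noindent
{\em 2. Can the classification for $H$-free split graphs be completed as well?}

\medskip
\noindent
Up to complementation, two cases are left open in~\cite{BDHP16}. That paper also
shows that $F_1$-free and $F_2$-free split graphs have bounded clique-width, in
contrast with Theorem~\ref{thm:main}. The long induced paths in the proof of
Lemma~\ref{lem:unbounded}(e) cannot occur in a split graph, so that construction does
not address those two cases.

\end{document}
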